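\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}

\newcommand\Nr{N_{\mathrm{red}}}
\newcommand\Nb{N_{\mathrm{blue}}}
\newcommand\cH{{\mathcal H}}

\title{Expansions of graphs have linear Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expansion $F^+$ of a graph $F$ is the $3$-uniform hypergraph obtained by adding a new vertex to each edge of $F$, a different one for every edge. The expansion of $K_t$ is known as the hedgehog. We write $R(F^+)$ for the two-color Ramsey number of $F^+$.

We show that $R(K_t^+)=\Theta(t^2)$. This removes the logarithmic factor from a bound of Fox and Li and settles the order of magnitude in a problem of Conlon, Fox and R\"odl. More generally, for every graph $F$ we prove that $R(F^+)$ is at most an absolute constant times the number of vertices of $F^+$.

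We also find the largest Ramsey number of the expansion of a multigraph with $m$ edges and multiplicity at most $q$, up to a factor of order $\log q$ (extending results of Allen, Boyadzhiyska and Pavez-Sign\'e), and we give linear bounds in all higher uniformities.
\end{abstract}

\section{Introduction}

Let $F$ be a graph. Its \emph{expansion} $F^+$ is the $3$-uniform hypergraph with hyperedges $e\cup\{z_e\}$ for $e\in E(F)$, where the vertices $z_e$ are distinct and lie outside $V(F)$. We call $V(F)$ the \emph{body} of $F^+$ and the vertices $z_e$ its \emph{spikes}. Thus $F^+$ is the $3$-uniform Berge copy of $F$, in the sense of Gerbner and Palmer \cite{gp}, with the most vertices. The definition applies equally to loopless multigraphs, where parallel edges receive different spikes. The hypergraph $K_t^+$ is called the \emph{hedgehog}; it has $t+\binom t2$ vertices.

\vspace{2mm}

For an $r$-uniform hypergraph $\cH$, the \emph{Ramsey number}
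\[
R(\cH)
\]
is the least $n$ such that every red-blue coloring of the $r$-subsets of an $n$-element set contains a monochromatic copy of $\cH$. Clearly $R(\cH)\ge |V(\cH)|$. We prove that for expansions of graphs this trivial bound is sharp up to an absolute constant factor.

\vspace{2mm}

Burr and Erd\H os \cite{be} conjectured that graphs of bounded degeneracy have Ramsey numbers linear in their number of vertices. Alon \cite{alon} proved this for graphs obtained by subdividing every edge of an arbitrary graph, and Lee \cite{lee} proved the full conjecture. Hypergraphs of bounded degree also have linear Ramsey numbers (see \cite{cfs} and the references there), but bounded degeneracy is not enough, as Kostochka and R\"odl \cite{kr} showed in uniformity four. Expansions are $1$-degenerate and are a natural $3$-uniform counterpart of subdivisions.

Conlon, Fox and R\"odl \cite{cfr} discovered that the Ramsey number of the hedgehog is polynomial in $t$ for two colors and exponential in $t$ for four. They proved $R(K_t^+)=O(t^3)$ and asked whether $R(K_t^+)=t^{2+o(1)}$. Fox and Li \cite{fl} confirmed this with the bound $O(t^2\log t)$, leaving open whether the hedgehog has linear Ramsey number. Allen, Boyadzhiyska and Pavez-Sign\'e \cite{abp} proved that an $n$-vertex expansion of a multigraph has Ramsey number $O(n^{3/2})$, and that it can be as large as $\Omega(n^{3/2}/\log n)$. To our knowledge these are the best previous upper bounds for the hedgehog and for general expansions.

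\vspace{2mm}

One ingredient of our method, the use of private hyperedges, draws on the work of Gerbner, Methuku and Palmer \cite{gmp} on Tur\'an problems for Berge hypergraphs. They use a matching to replace a hypergraph by a red-blue graph (see also F\"uredi, Kostochka and Luo \cite{fkl}). In their treatment of trees they give every vertex a stock of private hyperedges, and represent each edge of the tree from the stock of one of its ends. We also pass to a red-blue graph by a matching argument, and this graph provides the private hyperedges. The matching is a different one, however, and it is chosen so that the pairs which the private hyperedges fail to represent have many other representatives.

We also build on the earlier papers about hedgehogs. The idea of looking at pairs that lie in few triples of one color is from \cite{cfr}. Considering such pairs at every scale, using them as a source of spikes, and choosing the body at random all appear in \cite{fl}.

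\vspace{2mm}

Section~\ref{sec:lemmas} contains two general lemmas. In Section~\ref{sec:hedgehog} we use them to show that
\[
\tfrac34t^2-O(t)\le R(K_t^+)\le 700t^2 .
\]
In Section~\ref{sec:graphs} we prove $R(F^+)=O(m\sqrt q)$ for every multigraph $F$ with $m$ edges, multiplicity at most $q$ and no isolated vertices. This is linear for graphs, and in general it is best possible up to a factor of order $\log q$. Section~\ref{sec:higher} deals with higher uniformities and more colors. We have not optimized the constants.

\section{General lemmas for red-blue triple systems}\label{sec:lemmas}

In this section the triples of an $n$-element set $V$ are colored red and blue. For distinct $u,v\in V$, let $\Nr(uv)$ be the set of vertices $w$ for which $uvw$ is a red triple, and define $\Nb(uv)$ in the same way. Put
\[
\mu(uv)=\min\{|\Nr(uv)|,|\Nb(uv)|\}.
\]

A pair with small $\mu$ is hard to use in the body, since it has few possible spikes in one color. It is useful in another way: if $uv$ lies in few blue triples, then $u$ is a possible red spike for $vw$ for almost every $w$. The first lemma selects such pairs so that no vertex is offered as a spike too often, while every pair that is not selected lies in many triples of each color.

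\begin{lemma}\label{main}
Let $D$ be a positive integer. Possibly after exchanging the names of the two colors, there are a red-blue graph $G$ on $V$ with maximum degree at most $D$, a set $P\subseteq V$ with $|P|\ge (n-D)/2$, and integers $\tau(v)\ge 0$ for $v\in P$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $v\in P$ is incident to at least $D/2$ red edges of $G$.
\item If $v\in P$ and $uv$ is a red edge of $G$, then $|\Nb(uv)|\le\tau(v)$.
\item If $v,w\in P$ are distinct and not adjacent in $G$, then $|\Nr(vw)|\ge\min\{\tau(v),\tau(w)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a greedy matching in which every vertex has capacity $D$. Go through the pairs of $V$ in non-decreasing order of $\mu$, and add the current pair to $G$ if both of its vertices still have degree less than $D$. Give each edge of $G$ the color of the majority of the triples containing it, breaking ties arbitrarily. Thus an edge $uv$ lies in exactly $\mu(uv)$ triples of the color opposite to its own.

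Call a vertex \emph{saturated} if its final degree is $D$. Any two unsaturated vertices are adjacent, so there are at most $D$ of them. Every saturated vertex has at least $D/2$ edges of one color. After exchanging the colors if necessary, the set $P$ of saturated vertices with at least $D/2$ red edges has size at least $(n-D)/2$. This gives (i).

For $v\in P$, let $\tau(v)$ be the largest value of $\mu$ on an edge of $G$ incident to $v$. Then (ii) holds. If $v,w\in P$ are not adjacent, then one of them, say $v$, already had degree $D$ when the pair $vw$ was examined. All edges at $v$ were therefore examined before $vw$, and so $\tau(v)\le\mu(vw)\le|\Nr(vw)|$. This proves (iii).
\end{proof}

Whenever we apply Lemma~\ref{main}, we fix a linear order $\prec$ on $P$ along which $\tau$ is non-decreasing. If $v\prec w$, we say that $v$ \emph{owns} the pair $vw$.

Let $v\in P$, and let $S$ be a non-empty set of vertices joined to $v$ by red edges of $G$. The triples containing $v$ and a vertex of $S$ will be the private hyperedges of $v$. Define the set of \emph{exceptional} vertices by
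\[
X(v,S)=\bigl\{w\in V\setminus(S\cup\{v\}) : |S\cap\Nr(vw)|<|S|/2\bigr\}.
\]

\begin{cor}\label{exceptional}
We have $|X(v,S)|\le 2\tau(v)$.
\end{cor}

\begin{proof}
By (ii), there are at most $|S|\tau(v)$ choices of $(u,w)$ with $u\in S$ and $uvw$ blue. Each $w\in X(v,S)$ accounts for more than $|S|/2$ of them.
\end{proof}

So a vertex $v$ owns at most $2\tau(v)$ pairs whose other end is exceptional. By (iii), each of these that is not an edge of $G$ has at least $\tau(v)$ possible red spikes. If we charge $1/\tau(v)$ for using such a pair, then the total charge on the pairs owned by $v$ is at most $2$, however large $\tau(v)$ is. This is why no logarithm appears in our bounds. The second lemma, a standard consequence of Hall's theorem, converts a bound on the charges into a choice of spikes.

\begin{lemma}\label{hall}
Let $F$ be a loopless multigraph and let $\varphi:V(F)\to V$ be injective. Suppose that every edge $e$ of $F$, with ends $x$ and $y$, is given a non-empty list $L_e\subseteq\Nr(\varphi(x)\varphi(y))\setminus\varphi(V(F))$, and that
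\begin{equation}\label{load}
\sum_{e:\,z\in L_e}\frac1{|L_e|}\le 1\qquad\text{for every }z\in V.
\end{equation}
Then there is a red copy of $F^+$.
\end{lemma}

\begin{proof}
Consider the auxiliary bipartite graph in which each $e\in E(F)$ is joined to the vertices of $L_e$. For every $E'\subseteq E(F)$, inequality \eqref{load} gives
\[
|E'|=\sum_{e\in E'}\sum_{z\in L_e}\frac1{|L_e|}\le\Bigl|\bigcup_{e\in E'}L_e\Bigr|.
\]
By Hall's theorem there is a matching covering $E(F)$. The vertex matched to $e$ serves as its spike.
\end{proof}

\section{Hedgehogs}\label{sec:hedgehog}

The bound of Conlon, Fox and R\"odl \cite{cfr} was improved as follows.

\begin{thm}[Fox, Li \cite{fl}]
$R(K_t^+)=O(t^2\log t)$.
\end{thm}

We show that the logarithm is not needed. Apart from the constant, this is a special case of Theorem~\ref{general} below, but the direct proof is shorter.

\begin{thm}\label{hedgehog}
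For every $t\ge2$ we have $R(K_t^+)\le 700t^2$.
\end{thm}

\begin{proof}
Color the triples of a set of $n=700t^2$ vertices, and apply Lemma~\ref{main} with $D=16t$. Then $|P|\ge 350t^2-8t\ge 336t^2$. For every $v\in P$, fix a set $S_v$ of $8t$ vertices joined to $v$ by red edges of $G$, and put $X_v=X(v,S_v)$. We call a pair $vw$ of $P$, with $v\prec w$,
\begin{itemize}
\item \emph{forbidden} if it is an edge of $G$, or if $w\in X_v$ and $\tau(v)<2t$;
\item \emph{costly} if it is not forbidden and $w\in X_v$;
\item \emph{ordinary} otherwise.
\end{itemize}
The \emph{cost} of a costly pair owned by $v$ is $2/\tau(v)$.

\begin{clm}\label{body}
There is a set $B\subseteq P$ of $t$ vertices with the following properties. It contains no forbidden pair, its costly pairs have total cost at most $1/2$, and for each $v\in B$ at most $2t$ vertices of $S_v$ belong to $\bigcup_{w\in B\setminus\{v\}}S_w$.
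\end{clm}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
The set $P$ spans at most $8t|P|$ edges of $G$. By Corollary~\ref{exceptional}, there are at most $4t|P|$ other forbidden pairs, and all costly pairs together have cost at most $4|P|$. Every vertex lies in at most $D$ of the sets $S_w$, so
\[
\sum_{v\in P}\ \sum_{w\in P\setminus\{v\}}|S_v\cap S_w|\le |P|\cdot 8t\cdot16t=128t^2|P|.
\]

Let $T$ be a uniformly random $2t$-subset of $P$. It contains a given pair with probability at most $4t^2/|P|^2$. Let $a$ be the number of forbidden pairs in $T$, and let $c$ be the total cost of the costly pairs in $T$. Let $b$ be the number of $v\in T$ with $\sum_{w\in T\setminus\{v\}}|S_v\cap S_w|>2t$. Then
\[
\mathbb E\,a\le\frac{48t^3}{|P|},\qquad
\mathbb E\,b\le\frac1{2t}\cdot\frac{512t^4}{|P|}=\frac{256t^3}{|P|},\qquad
\mathbb E\,c\le\frac{16t^2}{|P|}.
\]
Hence the expectation of $(a+b)/t+2c$ is at most $336t^2/|P|\le1$, and some choice of $T$ has $a+b\le t$ and $c\le1/2$. Delete from it one vertex of each forbidden pair and all vertices counted by $b$. At least $t$ vertices remain, and any $t$ of them form a suitable set $B$.
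\end{proof}

We take $B$ as the body. For $v\in B$, let $S'_v$ consist of the vertices of $S_v$ that lie in no $S_w$ with $w\in B\setminus\{v\}$. These sets are pairwise disjoint. They are also disjoint from $B$, because $B$ spans no edge of $G$.

If $vw$ is an ordinary pair of $B$ owned by $v$, put $L_{vw}=S'_v\cap\Nr(vw)$. Since $w\notin S_v\cup X_v$, we have $|L_{vw}|\ge 4t-2t=2t$. A given vertex lies in at most one set $S'_v$, and $v$ owns fewer than $t$ pairs of $B$. So the ordinary pairs contribute at most $1/2$ to the sum in \eqref{load}.

If $vw$ is a costly pair of $B$ owned by $v$, put $L_{vw}=\Nr(vw)\setminus B$. Here $vw$ is not an edge of $G$ and $\tau(v)\ge2t$, so Lemma~\ref{main}(iii) gives $|L_{vw}|\ge\tau(v)-t\ge\tau(v)/2$. Thus $1/|L_{vw}|$ is at most the cost of $vw$, and the costly pairs also contribute at most $1/2$ to the sum in \eqref{load}. Lemma~\ref{hall} now yields a red hedgehog.
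\end{proof}

The hedgehog has $(1/2+o(1))t^2$ vertices. The next construction shows that its Ramsey number is larger than this by a constant factor.

\begin{prop}\label{lower}
$R(K_t^+)\ge\frac34t^2-O(t)$.
\end{prop}

\begin{proof}
Let $t$ be large, and let $b\le t$ be the largest integer with $2\binom{t-b}2>\binom t2$. Then $t-b=t/\sqrt2+O(1)$. Put $s=\lfloor t-(b+1)/2\rfloor$. We have $bs=t^2/4-O(t)$ and
\[
bs\le b\Bigl(t-\frac{b+1}2\Bigr)=\binom t2-\binom{t-b}2<\binom{t-b}2 .
\]
Take disjoint sets $A,Z_1,\dots,Z_b$ with $|A|=t+\binom t2-1$ and $|Z_i|=s$, so that there are $\frac34t^2-O(t)$ vertices in all. Color a triple red if it lies inside $A$ or has at least two vertices in the same $Z_i$. Color every other triple blue.

The body of a blue hedgehog has at most one vertex in each $Z_i$, and hence at least $t-b$ vertices in $A$. The pairs of these vertices need $\binom{t-b}2>bs$ different spikes outside $A$, which is impossible.

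Now consider a red hedgehog. If its body lies in $A$, then so do all its spikes, but $A$ is too small. So the body meets exactly $j$ of the sets $Z_i$, for some $1\le j\le b$. Let $U$ be the union of these $j$ sets, and choose body vertices $v_1,\dots,v_j$, one from each. The number of pairs of the body that contain some $v_i$ is $j(t-(j+1)/2)\ge js$. If such a pair lies inside one of the sets $Z_1,\dots,Z_b$, assign to it its vertex outside $\{v_1,\dots,v_j\}$. Otherwise its spike must lie in $U$, and we assign the spike to it. This is an injection into $U\setminus\{v_1,\dots,v_j\}$, a set of size $js-j$; a contradiction.
\end{proof}

We do not know whether the constant $3/4$ is the right one.

\section{Expansions of graphs and multigraphs}\label{sec:graphs}

The \emph{multiplicity} of a multigraph is the largest number of edges joining one pair of vertices. Expansions of multigraphs were studied in \cite{abp} under the name of generalised hedgehogs.

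\begin{thm}[Allen, Boyadzhiyska, Pavez-Sign\'e \cite{abp}]\label{abp}
If $F$ is a loopless multigraph and $F^+$ has $n$ vertices, then $R(F^+)=O(n^{3/2})$. For every large $n$ there is such an $F$ with $R(F^+)=\Omega(n^{3/2}/\log n)$.
\end{thm}

We show that only parallel edges can cause superlinear growth. The case $q=m$ of the following theorem recovers the upper bound in Theorem~\ref{abp}.

\begin{thm}\label{general}
Let $F$ be a loopless multigraph with $m\ge1$ edges, multiplicity at most $q$ and no isolated vertices. Then
\[
R(F^+)\le 4\cdot10^5\,m\sqrt q .
\]
\end{thm}

Compared with the hedgehog, there are three new difficulties. The body may be large enough to contain every possible spike of a pair, so we set aside a reservoir of spikes in advance. The sets $S_v$ used by the body can no longer be almost disjoint, so we share their vertices fractionally. Finally, $F$ may have vertices of very large degree. We place these late in the order $\prec$, where they own few edges.

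\begin{proof}[Proof of Theorem \ref{general}]
Put
\[
n=\lfloor 4\cdot10^5\,m\sqrt q\rfloor,\qquad d=\lfloor4\sqrt{mq}\rfloor,\qquad D=128d .
\]
Note that $d\ge4$, $d\ge3\sqrt{mq}$ and $D\le512m\sqrt q$. Color the triples of an $n$-element set $V$ and apply Lemma~\ref{main}.

\begin{clm}\label{reservoir}
There is a set $Z\subseteq V$ such that $|Y|/4\le|Y\cap Z|\le3|Y|/4$ for each of the following sets $Y$: the set $P$, the red neighborhood in $G$ of any vertex of $P$, and any set $\Nr(uv)$ of size at least $D$.
\end{clm}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
There are at most $n^2$ such sets, and each has at least $D/2=64d$ elements. Put every vertex in $Z$ independently with probability $1/2$. By Hoeffding's inequality, a given set $Y$ fails with probability at most $2e^{-|Y|/8}\le2e^{-8d}$. Since $n\le5\cdot10^4d^2$ and $d\ge4$, we have $2n^2e^{-8d}\le5\cdot10^9d^4e^{-8d}<1$.
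\end{proof}

The body will lie in $Q=P\setminus Z$ and the spikes in $Z$. We have $|Q|\ge(n-D)/8\ge49000\,m\sqrt q$. For every $v\in Q$, fix a set $S_v\subseteq Z$ of $16d$ vertices joined to $v$ by red edges of $G$, and put $X_v=X(v,S_v)$. This time we call a pair $vw$ of $Q$, with $v\prec w$,
\begin{itemize}
\item \emph{ordinary}, with cost $0$, if $w\notin X_v$;
\item \emph{costly}, with cost $4/\tau(v)$, if $w\in X_v$, $vw$ is not an edge of $G$, and $\tau(v)\ge D$;
\item \emph{forbidden}, with cost $4/D$, otherwise.
\end{itemize}
By Lemma~\ref{main}(iii) and Claim~\ref{reservoir}, a costly pair $vw$ owned by $v$ satisfies
\begin{equation}\label{costly}
|\Nr(vw)\cap Z|\ge\tau(v)/4 .
\end{equation}

The pairs owned by a vertex $v$ have total cost at most $12$. Indeed, if $\tau(v)<D$, then by Corollary~\ref{exceptional} at most $2D$ of them are not ordinary, and each of those costs $4/D$. If $\tau(v)\ge D$, then at most $2\tau(v)$ of them are costly and at most $D$ are forbidden, which gives a total of at most $8+4$.

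It follows that for at least half of the vertices of $Q$, the pairs containing that vertex have total cost at most $48$. Such a vertex lies in at most $12D$ forbidden pairs. Split these vertices into two sets $Q_1$ and $Q_2$, each of size at least $10^4m\sqrt q$, so that every vertex of $Q_1$ precedes every vertex of $Q_2$ in $\prec$.

Call a vertex of $F$ \emph{large} if its degree, counted with multiplicity, exceeds $d$. We will define an injection $\varphi$ that maps the large vertices into $Q_2$ and the others into $Q_1$. Say that $x$ owns an edge $xy$ of $F$ if $\varphi(x)\prec\varphi(y)$. A large vertex can only own edges to other large vertices. As there are at most $2m/d$ large vertices, it owns at most $2mq/d\le d$ edges. So every vertex $x$ will own at most
\[
p(x)=\min\{\deg_F(x),d\}
\]
edges. Note that $\sum_xp(x)\le2m$.

We embed the vertices of $F$ one at a time, in non-increasing order of their number of distinct neighbors. If $x$ has $j$ earlier neighbors, then each of these has at least $j$ neighbors, and so $j\le\sqrt{2m}$.

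During the process every vertex of $Z$ carries a \emph{load}, initially $0$, and it is \emph{full} if its load exceeds $1/4$. When $x$ is mapped to $v$, we let $S'_x$ be the set of vertices of $S_v$ that are not full at that moment, and we add $p(x)/(4d)$ to the load of each vertex of $S'_x$. An increment is at most $1/4$, so no load ever exceeds $1/2$. The sum of all loads is at most $4\sum_xp(x)\le8m$, so at most $32m$ vertices are ever full.

\begin{clm}\label{embed}
We can choose $\varphi$ so that no edge of $F$ is mapped to a forbidden pair, $|S_{\varphi(x)}\setminus S'_x|\le4d$ for every $x$, and the costs of the images of the $m$ edges add up to at most $1/2$.
\end{clm}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Let $x$ be the next vertex, and let $Q_i$ be the set into which it is to be mapped. We reject the following vertices $v\in Q_i$.
\begin{itemize}
\item Those already in the image of $\varphi$. There are at most $2m$ of them.
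\item Those for which $S_v$ contains more than $4d$ full vertices. Every vertex lies in at most $D$ of the sets $S_v$, so there are at most $32mD/(4d)=1024m$ of them.
\item Those forming a forbidden pair with the image of an earlier neighbor of $x$. There are at most $12D\sqrt{2m}\le8700\,m\sqrt q$ of them.
\end{itemize}
At least $96m$ vertices of $Q_i$ are not rejected.

Let $b(x)$ be the number of edges from $x$ to earlier vertices, counted with multiplicity. For a vertex $v$ that is not rejected, consider the total cost these edges would have if we put $\varphi(x)=v$. The sum of this quantity over all such $v$ is at most $48b(x)$, by the choice of $Q_1$ and $Q_2$. So we can choose $\varphi(x)$ to make it at most $48b(x)/(96m)$. Since $\sum_xb(x)=m$, the final total cost is at most $1/2$.
\end{proof}

It remains to define the lists. Let $e$ be an edge of $F$ with ends $x$ and $y$, owned by $x$, and write $v=\varphi(x)$ and $w=\varphi(y)$.

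If $vw$ is ordinary, put $L_e=S'_x\cap\Nr(vw)$. As $w\notin Z$, we have $w\notin S_v\cup X_v$, and so $|L_e|\ge8d-4d=4d$. For a fixed $z$, the contribution of such edges to \eqref{load} is at most
\[
\sum_{x:\,z\in S'_x}\frac{p(x)}{4d},
\]
which is the final load of $z$ and hence at most $1/2$.

If $vw$ is costly, put $L_e=\Nr(vw)\cap Z$. By \eqref{costly}, $1/|L_e|$ is at most the cost of $vw$. By Claim~\ref{embed}, such edges contribute at most $1/2$ to \eqref{load}.

All lists lie in $Z$, which is disjoint from the image of $\varphi$. So Lemma~\ref{hall} gives a red copy of $F^+$.
\end{proof}

Isolated vertices of $F$ can be placed on any unused vertices of the host. The case $q=1$ therefore gives the result announced in the title.

\begin{cor}\label{linear}
For every graph $F$ we have $R(F^+)\le4\cdot10^5\,|V(F^+)|$.
\end{cor}

We close the section by showing that the dependence on $q$ in Theorem~\ref{general} is nearly optimal over the whole range. The construction is a blow-up of the one used in \cite{abp} for the lower bound in Theorem~\ref{abp}.

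\begin{thm}\label{multilower}
There is a constant $\gamma>0$ such that for all $2\le q\le m$, some loopless multigraph $F$ with $m$ edges, multiplicity at most $q$ and no isolated vertices satisfies
\[
R(F^+)\ge\gamma\,\frac{m\sqrt q}{\log q}.
\]
\end{thm}

\begin{proof}
Since always $R(F^+)\ge m$, we may assume that $q$ is large. Put
\[
k=\lfloor\sqrt q/10\rfloor,\qquad \ell=\lfloor\sqrt m/(10k)\rfloor\ge1,\qquad h=10\ell,\qquad t=kh,
\]
so that $\sqrt m/2\le t\le\sqrt m$. Take the disjoint union of $K_t$ and a copy of $K_h$ in which every edge has multiplicity $k^2$. This multigraph has at most $t^2\le m$ edges. Add isolated edges to obtain a multigraph $F$ with exactly $m$ edges.

Consider the random graph on $n_0=\lfloor k^3/(100\ln k)\rfloor$ vertices with edge probability $p=8\ln k/k$. The expected number of copies of $K_8$ is at most $k^{24}p^{28}=o(1)$. The expected number of independent $k$-sets is at most $k^{3k}e^{-pk(k-1)/2}=k^{4-k}=o(1)$. The expected degree of a vertex is at most $0.08k^2$. By Chernoff's bound, for large $k$ there is thus a $K_8$-free graph $B$ on $n_0$ vertices with independence number less than $k$ and maximum degree at most $k^2/10-1$.

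Take $h$ disjoint copies of $B$. Replace every vertex by a clique of $\ell$ vertices, called a \emph{cluster}, and every edge by a complete bipartite graph. The resulting graph $\Gamma$ has independence number less than $t$ and maximum degree at most $\ell k^2/10$. Its number of vertices is
\[
h\ell n_0=\Omega\Bigl(\frac{t^2k}{\ln k}\Bigr)=\Omega\Bigl(\frac{m\sqrt q}{\log q}\Bigr).
\]
Color a triple of vertices blue if it contains an edge of $\Gamma$, and red otherwise. The body of a red $K_t^+$ would be independent in $\Gamma$, so there is no red $F^+$.

Suppose there is a blue $F^+$, and let $W$ be the image of the $h$ vertices of the multiple clique. The edges of $\Gamma[W]$ between different clusters form a $K_8$-free graph, so by Tur\'an's theorem there are at most $3h^2/7$ of them. At most $h(\ell-1)/2$ pairs of $W$ lie inside clusters. Hence the number of non-adjacent pairs in $W$ is at least
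\[
\binom h2-\frac{3h^2}7-\frac{h(\ell-1)}2=\frac{3h\ell}{14}.
\]
Each of these pairs has $k^2$ spikes, all of which must be $\Gamma$-neighbors of vertices of $W$. But $W$ has at most $h\ell k^2/10<3h\ell k^2/14$ neighbors; a contradiction.
\end{proof}

\section{Higher uniformities and more colors}\label{sec:higher}

For $r\ge3$, the $r$-uniform expansion $F^{+r}$ is obtained by adding $r-2$ new vertices to each edge of $F$, again without repetitions. Throughout this section $F$ is a graph with $m\ge1$ edges and no isolated vertices, so $(r-2)m\le|V(F^{+r})|\le rm$. Corollary~\ref{linear} extends to every uniformity with the same constant.

\begin{cor}
For every $r\ge3$ we have $R(F^{+r})\le4\cdot10^5\,|V(F^{+r})|$.
\end{cor}

\begin{proof}
We may assume $r\ge4$. Take disjoint sets $V_0,U_1,\dots,U_{2m-1}$ with $|V_0|=4\cdot10^5m$ and $|U_i|=r-3$. Their union has at most $4\cdot10^5(r-2)m$ elements. Given a coloring of its $r$-subsets, color each triple $T\subseteq V_0$ with the majority color of the sets $T\cup U_i$. By Theorem~\ref{general} there is a monochromatic $F^+$ in $V_0$. Each of its $m$ triples extends in that color by at least $m$ of the sets $U_i$, so we can greedily choose a different set for each triple.
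\end{proof}

Let $R_c(\cH)$ denote the Ramsey number of $\cH$ for $c$ colors. Recall that $R_4(K_t^+)$ is exponential in $t$ \cite{cfr}, so the number of colors must be restricted in terms of the uniformity if we want a linear bound.

\begin{thm}
If $c\ge2$ and $r\ge3c/2$, then $R_c(F^{+r})\le(4\cdot10^5+3r^3)m$.
\end{thm}

\begin{proof}
Put $n_0=4\cdot10^5m$ and $L=3r^2m$, and color the $r$-subsets of a set of $n_0+rL$ vertices with $c$ colors. Say that a set $T$ is \emph{blocked} in color $i$ if some set of at most $rm$ vertices, disjoint from $T$, meets every $r$-set of color $i$ that contains $T$. Split the colors into groups of size two and at most one group of size one. For a group $I$, call a set $T$ of $|I|+1$ vertices \emph{$I$-dead} if it is blocked in every color of $I$. In that case let $W(T)$ be the union of one blocking set for each of these colors, so that $|W(T)|\le2rm$.

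Suppose that for some group $I$ there are $n_0$ vertices containing no $I$-dead set. If $|I|=2$, give each triple of these vertices a color of $I$ in which it is not blocked. By Theorem~\ref{general}, we find a copy of $F^+$ none of whose triples is blocked in a certain color $i$. If $I=\{i\}$, then any copy of $F$ on these vertices has no edge blocked in color $i$. In both cases we extend the $m$ sets one at a time to $r$-sets of color $i$, using only new vertices. This is possible because at most $rm$ vertices have to be avoided at each step. We obtain a monochromatic $F^{+r}$.

So assume that for every $I$, any $n_0$ vertices contain an $I$-dead set. We have $r'=\sum_I(|I|+1)=\lceil3c/2\rceil\le r$. Choose greedily a family of $L$ $I$-dead sets for each group $I$ and, if $r'<r$, one more family of $L$ sets of size $r-r'$, so that all the chosen sets are pairwise disjoint. Pick one member of each family, uniformly and independently. Let $T_I$ be the member picked for $I$, and let $E$ be the union of all the picked sets, so that $|E|=r$.

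The set $W(T_I)$ meets at most $2rm$ members of the other families, so it meets $E$ with probability at most $2rm/L$. There are at most $r$ groups and $2r^2m/L<1$. Hence for some choice, $E$ avoids every $W(T_I)$. But then $E$ can have none of the $c$ colors; a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abp} P. Allen, S. Boyadzhiyska, M. Pavez-Sign\'e. Ramsey numbers for 1-degenerate 3-graphs. arXiv preprint, 2025.

\bibitem{alon} N. Alon. Subdivided graphs have linear Ramsey numbers. \emph{J. Graph Theory} 18 (1994), 343--347.

\bibitem{be} S. A. Burr, P. Erd\H os. On the magnitude of generalized Ramsey numbers for graphs. In \emph{Infinite and Finite Sets}, Vol.~I, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 215--240.

\bibitem{cfr} D. Conlon, J. Fox, V. R\"odl. Hedgehogs are not colour blind. \emph{J. Comb.} 8 (2017), 475--485.

\bibitem{cfs} D. Conlon, J. Fox, B. Sudakov. Ramsey numbers of sparse hypergraphs. \emph{Random Structures Algorithms} 35 (2009), 1--14.

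\bibitem{fl} J. Fox, R. Li. On Ramsey numbers of hedgehogs. \emph{Combin. Probab. Comput.} 29 (2020), 101--112.

\bibitem{fkl} Z. F\"uredi, A. Kostochka, R. Luo. Avoiding long Berge cycles. \emph{J. Combin. Theory Ser. B} 137 (2019), 55--64.

\bibitem{gmp} D. Gerbner, A. Methuku, C. Palmer. General lemmas for Berge--Tur\'an hypergraph problems. \emph{European J. Combin.} 86 (2020), 103082.

\bibitem{gp} D. Gerbner, C. Palmer. Extremal results for Berge hypergraphs. \emph{SIAM J. Discrete Math.} 31 (2017), 2314--2327.

\bibitem{kr} A. V. Kostochka, V. R\"odl. On Ramsey numbers of uniform hypergraphs with given maximum degree. \emph{J. Combin. Theory Ser. A} 113 (2006), 1555--1564.

\bibitem{lee} C. Lee. Ramsey numbers of degenerate graphs. \emph{Ann. of Math.} 185 (2017), 791--829.

\end{thebibliography}

\end{document}
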